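# First-Price Auctions with Asymmetric Bidders under Informational Robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller runs a first-price auction between two bidders. She knows the distribution of their values but not their information. Bergemann, Brooks and Morris (2017) found her lowest equilibrium revenue when the distribution is symmetric. We find it for independent values with arbitrary, different distributions. We first let the bidders learn while a price falls, as in a Dutch auction. For every prior, the worst case is described by a unique pair of descending thresholds that keep both bidders indifferent about waiting. With independent values, sealed bids have the same guarantee. With correlated values, the Dutch auction can guarantee strictly less.

## 1. Introduction

A seller offers one object to two bidders in a first-price auction. She knows how their values are distributed. She does not know what either has learned about his own value or about his rival. How little can she earn in equilibrium?

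Bergemann, Brooks and Morris (2017, henceforth BBM) answered this question for symmetric priors. Many auctions are not symmetric: an incumbent bids against an entrant, or a local firm against a distant one. The standard model of such contests has two bidders whose values are drawn independently from different distributions (Vickrey, 1961; Maskin and Riley, 2000). To our knowledge, the question has remained open in this model. The best general result is the lower bound obtained by shuffling the bidders' names and applying BBM, and that bound is not tight.

BBM use symmetry twice. First, it merges the bidders' incentive constraints into one, which is easiest to satisfy when the highest value wins. Second, efficiency makes the winner's value high enough that he does not want to lower his bid. Without symmetry the constraints stay separate, and the worst case can be inefficient. Both steps must be replaced.

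### 1.1 Our Approach

We borrow an idea from Li, Libgober and Mu (2022), who study one buyer facing falling prices. Their adversarial Nature releases information as the price falls, using descending thresholds that leave a waiting buyer exactly indifferent. Information still to come is then worthless to the buyer, and indifference determines the thresholds.

A sealed-bid auction has no time dimension, so we add one. We run it as a Dutch auction and let Nature speak while the clock runs. Nature can now punish a winner who hesitates by alerting his rival, so she only has to make both bidders willing to wait. We solve this problem for every prior. We then ask whether Nature can do as well by speaking only once.

### 1.2 Our Results

1. **Characterization.** In every worst case of the Dutch auction, both bidders are indifferent at every price up to the highest one paid. The price increases with the loser's value, and the object goes to the bidder with the higher *score*, a concave function of his own value. The thresholds and scores are unique, and the guarantee is the expected lower score (Theorem 1).

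2. **Sealed bids.** With independent values, the sealed-bid auction has the same guarantee (Theorem 2). We need no density, common support or ordering of the distributions. Independence cannot simply be dropped (Proposition 2).

### 1.3 Our Message

Holding fixed the distribution of the lower value, symmetry is the seller's worst case. As one bidder becomes dominant, her guarantee approaches the mean of the "pressed" distribution of single-buyer robust pricing (Corollary 2). Asymmetric auctions lie between these two benchmarks.

### 1.4 Relevant Literature

Constraint (1) below is BBM's *uniform upward deviation*. Feldman, Lucier and Nisan (2016) use related deviations under complete information. The plan of solving a relaxed problem and implementing it with independent signals is also BBM's. Our contributions are the solution without symmetry and a new way to deter low bids.

Replacing a learning process by thresholds with the same timing of trade is due to Libgober and Mu (2021); see Kolotilin (2015) for the static case. Representing the winner and the price by independent bids is the competing-risks construction used by Athey and Haile (2002). Doval and Ely (2020) and Makris and Renou (2023) study information design in general dynamic games. On finite grids, auction guarantees can be computed by linear programming (Syrgkanis, Tamer and Ziani, 2017). Brooks and Du (2021) optimize the auction format, which we hold fixed.

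## 2. Model

### 2.1 Environment

Two risk-neutral bidders have values $v=(v_1,v_2)$, drawn from a prior $F$ on $[0,\bar v]^2$ with marginals $F_1,F_2$. A bidder need not know his own value. Let $\underline v$ be the essential infimum of $\min\{v_1,v_2\}$. Throughout, $i$ and $j$ denote different bidders.

Each bidder chooses $b_i\ge0$, possibly at random. The higher number wins and is paid. A fair coin breaks ties.

### 2.2 Information and Strategies

In the *sealed-bid auction*, an information structure is a joint distribution of $v\sim F$ and two private signals. Each bid depends on the bidder's own signal. Let $R^S$ be the infimum of expected revenue over all information structures and Bayes–Nash equilibria.

In the *Dutch auction*, the price falls continuously to zero. A *learning process* gives each bidder a filtration indexed by the falling price, on a probability space carrying $v$. Bidder $i$ chooses a stop price $b_i$ such that he knows at price $p$ whether $b_i\ge p$. The auction ends at the first stop, so there is no other history to condition on. Let $R^D$ be the infimum of expected revenue over all learning processes and Nash equilibria.

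All information may arrive at the start, so $R^D\le R^S$.

### 2.3 Obedience

An *outcome* is a joint distribution of values $v\sim F$, a winner $W$ and a price $B\ge0$. Write $\ell$ for the loser. Let $Y_i=B$ if $i$ wins and $Y_i=v_i$ if he loses, so that his payoff is $v_i-Y_i$. The outcome is *obedient* if

$$S_i(b):=\mathbb E\big[(b-Y_i)\mathbf 1\{B\le b\}\big]\ge0\qquad\text{for both }i\text{ and all }b. \tag{1}$$

In words, a bidder who knows only that the clock has reached $b$ does not gain by stopping it. Let $R$ be the infimum of $\mathbb E[B]$ over obedient outcomes, and call a minimizer a *worst case*.

**Proposition 1.** *A worst case exists, and $R^D=R$.*

All proofs are in the Appendix.

## 3. Solution of the Dutch Auction

**Definition 1.** A *threshold system* $w$ consists of a top price $\bar b\ge\underline v$ and two nondecreasing, left-continuous functions $w_1,w_2:(\underline v,\bar b]\to\mathbb R$ with $w_i(b)>b$. Set $w_i(\underline v)=\underline v$. On $(\underline v,\bar b]$, define

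$$L_j(b)=\exp\left(-\int_b^{\bar b}\frac{dx}{w_i(x)-x}\right),\qquad A_i(b)=1+\int_b^{\bar b}\frac{A_j(x)}{w_i(x)-x}\,dx. \tag{2}$$

The *score* of bidder $i$ with value $v_i$ is

$$c_i(v_i)=\bar b-\int_{\underline v}^{\bar b}\big(w_i(x)-v_i\big)^+\,\frac{A_j(x)}{w_i(x)-x}\,dx. \tag{3}$$

The denominators are bounded away from zero on compact subsets of $(\underline v,\bar b]$, so the linear equations for $A_1,A_2$ have a unique solution. We regard $L_j$ as a distribution function, with any remaining mass at $\underline v$. Scores are nondecreasing and concave, with values in $[-\infty,\bar b]$.

**Definition 2.** An outcome *follows* $w$ if $B\in[\underline v,\bar b]$ and $v_\ell=w_\ell(B)$ almost surely, and

$$\mathbb P(W=j,\ B\in db)=L_i(b)\,dL_j(b)\qquad\text{on }(\underline v,\bar b]. \tag{4}$$

**Theorem 1.** *For every prior,*

$$R=\max_w\ \mathbb E\big[\min\{c_1(v_1),c_2(v_2)\}\big]. \tag{5}$$

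*An outcome is a worst case if and only if it follows a threshold system under which $c_W(v_W)\ge c_\ell(v_\ell)$ almost surely. All worst cases follow the same system, and they satisfy $S_1=S_2=0$ on $[0,\bar b]$.*

### 3.1 Illustrating Theorem 1 with Binary Values

Let $v_i\in\{0,a_i\}$ with $a_1>a_2>0$. Let $m\in(0,1)$ be the probability that some value is zero.

**Step One: Low values.** If some value is zero, a bidder with value zero loses and the price is zero.

**Step Two: Indifference.** Otherwise the loser has his high value, so $w_i\equiv a_i$ and $L_j(b)=(a_i-\bar b)/(a_i-b)$. The price has distribution function $L_1L_2$. Its mass at zero must be $m$, so $\bar b$ is the root in $(0,a_2)$ of

$$(1-\bar b/a_1)(1-\bar b/a_2)=m.$$

**Step Three: Scores.** Both high values have score $\bar b$. By (2), the functions $(a_i-b)(A_i(b)-1)$ for $i=1,2$ have the same derivative and vanish at $\bar b$, so $c_1(0)=c_2(0)$. The winner's score is therefore never the lower one, and Theorem 1 gives

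$$R=\bar b-\frac{m\,a_1a_2}{a_1-a_2}\,\ln\frac{1-\bar b/a_1}{1-\bar b/a_2}.$$

With $a_1=2$, $a_2=1$ and $m=3/8$, this is $\frac12-\frac34\ln\frac32\approx0.196$. Shuffling names gives only the bound $(1-\sqrt m)^2\approx0.150$.

### 3.2 Discussion of the Solution

The equality $S_i(b)=0$ says that $\mathbb E[Y_i\mid B\le b]=b$. This is the two-bidder form of the indifference condition of Li, Libgober and Mu. At each price, a waiting bidder expects exactly what he would get by buying at once.

The score $c_i(v_i)$ measures the revenue Nature concedes by making bidder $i$ lose with value $v_i$. Such a loss tempts him to stop early. Nature offsets the temptation with cheap wins, and these in turn tempt his rival. The coupled equations for $A_1,A_2$ account for this feedback.

For a symmetric prior, uniqueness forces $w_1=w_2$, so the higher value wins, as in BBM. In general, (4) says that both bidders win throughout $(\underline v,\bar b]$, even if one of them always has the higher value.

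## 4. Beyond the Dutch Auction via Independent Signals

With sealed bids, Nature cannot alert the loser when the winner shades his bid. She must instead make shading unattractive in advance.

**Theorem 2.** *If $v_1$ and $v_2$ are independent, then $R^S=R$, so (5) is the revenue guarantee of the sealed-bid auction. If neither value has an atom at $\underline v$, the guarantee is attained with independent signals and monotone pure strategies.*

The construction draws the bids independently from $L_1$ and $L_2$. By (2), $d(bL_j)=w_i\,dL_j$. Thus $w_i(x)$ is bidder $i$'s marginal cost of beating a rival bid of $x$, which is the pseudo-value of Guerre, Perrigne and Vuong (2000). A loser's value equals this cost, so he gains nothing by bidding more.

The difficulty is the winner, whose expected value may be below his marginal cost. Nature responds by making his value increase with the *losing* bid. This does not affect the loser's incentives, and a winner who shades now gives up his most valuable wins first. Independence ensures that each win he would give up is worth at least its marginal cost.

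Independence of the bids is in fact necessary.

**Corollary 1.** *In any sealed-bid equilibrium with revenue $R$, the variables $\max\{b_1,\underline v\}$ and $\max\{b_2,\underline v\}$ are independent, with distributions $L_1$ and $L_2$.*

The next result measures how much asymmetry can matter. Its lower bound is BBM's.

**Corollary 2.** *Let $Q$ be the quantile function of $\min\{v_1,v_2\}$. Then*

$$\int_0^1Q(s)\big(s^{-1/2}-1\big)\,ds\ \le\ R\ \le\ \int_0^1Q(s)\ln(1/s)\,ds.$$

*If a constant $k$ is added to $v_1$, then $R$ converges to the upper bound as $k\to\infty$.*

Finally, for correlated values the timing of information can matter.

**Proposition 2.** *If $v$ equals $(0,0)$, $(1,1)$ or $(3,2)$ with equal probabilities, then $R^D<R^S$.*

Uniform upward deviations therefore do not determine the sealed-bid guarantee for all asymmetric priors.

## 5. Conclusion

### 5.1 Discussion of Model Assumptions

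As in BBM's main model, there is no reserve price and bidders may be uncertain of their own values. Constraint (1) is necessary with any number of bidders, but our proof that it always binds uses the fact that there is only one loser. We do not determine the sealed-bid guarantee for three or more asymmetric bidders. For two bidders with general correlated values, (5) is exact for the Dutch auction and is only a lower bound for sealed bids.

### 5.2 Final Remarks

Giving Nature the power to release information over time made the auction easier to analyze, because her best use of that power leaves every waiting bidder indifferent. In the classical model of two asymmetric bidders with independent values, she gains nothing from it, so the dynamic solution also solves the static problem.

## Appendix A. Proofs

Write $H(b)=\mathbb P(B\le b)$ and $G_j(b)=\mathbb P(W=j,B\le b)$. We use three elementary facts.

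First, $S_i$ is right-continuous, and

$$S_i(b)=\int_0^bH(x)\,dx-\mathbb E[v_i-B;\ W=j,\ B\le b]. \tag{6}$$

Second, obedience implies $B\ge\underline v$. Indeed, let $b_0$ be the bottom of the support of $B$. For $b>b_0$,

$$0\le S_1(b)+S_2(b)\le(2b-b_0-\underline v)H(b),$$

and we let $b\downarrow b_0$.

Third, if $(v,W,B)$ is obedient and $\tilde v_i\le v_i+\varepsilon$ for both $i$, then $(\tilde v,W,B+\varepsilon)$ is obedient. Its slack at $b$ is at least $S_i(b-\varepsilon)$. We call this the *shift property*.

### A.1 The Dutch Auction

**Proof of Proposition 1.**

**Step 1. Equilibria are obedient.** Suppose $b$ is not an atom of either bid. The strategy $\max\{b_i,b\}$ wins at price $b$ when $B<b$ and changes nothing when $B>b$. Its gain is $-S_i(b)$. Right-continuity extends (1) to all $b$, so $R^D\ge R$.

**Step 2. Existence.** Replacing $B$ by $\min\{B,\bar v\}$ preserves obedience, and outcomes with $B\le\bar v$ form a weakly compact set. Constraint (1) passes to weak limits at continuity points of the limiting $H$, and then to all $b$ by right-continuity. The constant price $\bar v$ is obedient. Hence a worst case exists.

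**Step 3. Implementation.** Raise all prices in a worst case by $\varepsilon$, and then make two changes:

- Where $\max\{v_1,v_2\}\le B$, sell to a bidder with the highest value at price $(v_1+v_2)/2$.
- Where $v_W\le B<v_\ell$, exchange the winner and the loser.

Neither change lowers any term $(b-Y_i)\mathbf 1\{B\le b\}$. We obtain an obedient outcome with revenue at most $R+\varepsilon$, in which always either $v_W>B>0$ or $v_1=v_2=B$.

Let $\Delta=\min\{v_W-B,B\}$, and let $U$ be an independent uniform variable on $[0,1]$. Each bidder hears one private alarm and learns nothing else. The winner's sounds at price $B$, and the loser's at $B-U\Delta$. We claim that stopping at the alarm is an equilibrium.

A pure deviation specifies a price $b$ at which to stop if no alarm has sounded, and a delay after an alarm. The first part gains $-\frac12\big(S_i(b-)+S_i(b)\big)\le0$. For the second, if $\Delta>0$, a winner who delays by $d$ receives

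$$(v_W-B+d)(1-d/\Delta)^+\le v_W-B,$$

and the loser's alarm comes after the auction has ended. If $\Delta=0$, stopping and delaying both yield zero. Hence $R^D\le R+\varepsilon$. ∎

**Lemma 1.** *Every worst case satisfies $B\le\min\{v_1,v_2\}$ and follows a threshold system. Every outcome that follows a threshold system satisfies $S_i(b)=(b-\bar b)^+$.*

*Proof.* For the second claim, (4) gives $H=L_1L_2$, and (2) gives $(w_i-b)\,dG_j=H\,db$ on $(\underline v,\bar b]$. Now apply (6).

For the first claim, fix a worst case and let $\bar b$ be the top of the support of $B$.

**Step 1. The loser's value is at least the price.** Where $v_\ell<B$, lowering the price to $v_\ell$ reduces revenue and lowers no term in (1). Hence $B\le v_\ell$ almost surely. By (6), $S_i$ can only jump downward.

**Step 2. Both bidders are indifferent.** Suppose $S_i(b^*)=s>0$ for some $b^*\le\bar b$. Since jumps are downward, we may take $b^*<\bar b$. Let

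$$d=\inf\{b>b^*:S_i(b)\le s/2\}\in(b^*,\infty].$$

If $d<\infty$, let $E=\{W=j,\ b^*<B\le d\}$. This event has positive probability by (6), because $S_i(d)<S_i(b^*)$. If $d=\infty$, let $E=\{B>b^*\}$.

On a random fraction $\varepsilon$ of $E$, sell to $j$ at price $b^*$. Revenue falls. The slack $S_j$ does not fall, since $Y_j\ge B>b^*$ on $E$. The slack $S_i$ changes only on $[b^*,d)$, where it exceeds $s/2$ and falls by at most $\varepsilon\bar v$. For small $\varepsilon$ this contradicts optimality. So $S_1=S_2=0$ on $[0,\bar b]$ in *every* worst case. By (6), as measures on $[0,\bar b]$,

$$\mathbb E[v_i-B;\ W=j,\ B\in db]=H(b)\,db. \tag{7}$$

**Step 3. The winner's value is at least the price.** Exchange the winner and the loser where $v_W<B$. This keeps prices fixed, raises neither $Y_i$, and strictly lowers one. If the event had positive probability, we would obtain a worst case with slack at $\bar b$, contrary to Step 2. Thus $B\le\min\{v_1,v_2\}$, and $H>0$ above $\underline v$.

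**Step 4. Thresholds.** On $\{W=j\}$, re-pair prices with value profiles so that $B$ and $v_i$ are comonotone. This preserves the prior, revenue and $S_j$. It minimizes $\mathbb E[v_i;W=j,B\le b]$ for each $b$, so it weakly raises $S_i$. By Step 2 it cannot raise $S_i$ strictly on $[0,\bar b]$. Hence, within $\{W=j\}$, the event $\{B\le b\}$ already carried the lowest values of $v_i$.

For $b\in(\underline v,\bar b]$, let $w_i(b)$ be the essential supremum of $v_i$ on $\{W=j,B<b\}$. This event has positive probability by (7), and $w_i$ is nondecreasing and left-continuous. If $w_i(b)\le b$, then (7) gives $dG_j(x)\ge H(x)\,dx/(b-x)$ for $x<b$, which has infinite mass. So $w_i(b)>b$.

By the sorting just established, $v_i\ge w_i(B)>B$ almost surely on $\{W=j,B>\underline v\}$. Also $v_i\le w_i(B+)$ there when $B<\bar b$. Equation (7) then makes $G_j$ absolutely continuous above $\underline v$. Therefore $v_i=w_i(B)$ on this event, and

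$$dG_j=\frac{H(b)}{w_i(b)-b}\,db\qquad\text{on }(\underline v,\bar b]. \tag{8}$$

On $\{B=\underline v\}$, Step 1 and (7) give $v_\ell=\underline v$. Summing (8) over $j$ and using $H(\bar b)=1$ gives $H=L_1L_2$. Then (8) is (4). ∎

**Proof of Theorem 1.**

**Step 1. A Lagrangian.** For measures $\lambda_1,\lambda_2$ on prices, define

$$K_i(z,b)=b+\int_{x\ge b}(z-x)\,\lambda_i(dx)-\int_{x\ge b}(x-b)\,\lambda_j(dx).$$

For any outcome to which Fubini's theorem applies,

$$\mathbb E[K_\ell(v_\ell,B)]=\mathbb E[B]-\sum_i\int S_i\,d\lambda_i. \tag{9}$$

If $b<b'$ are not atoms of these measures, then

$$K_i(z,b')-K_i(z,b)=\int_b^{b'}\big(1+\lambda_j((x,\infty))\big)\,dx-\int_b^{b'}(z-x)\,\lambda_i(dx). \tag{10}$$

The *multipliers* of a threshold system are $d\lambda_i=A_j\,dx/(w_i-x)$ on $(\underline v,\bar b]$. They satisfy $A_i(x)=1+\lambda_i((x,\infty))$. For these multipliers, $K_i(z,b)=b$ when $b\ge\bar b$, and (10) gives

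$$K_i(z,b)=\bar b-\int_b^{\bar b}(w_i-z)\,d\lambda_i\qquad\text{for }b\in(\underline v,\bar b].$$

Since $w_i$ is nondecreasing,

$$c_i(z)=\inf_{b>\underline v}K_i(z,b),\qquad c_i(w_i(b))=K_i(w_i(b),b). \tag{11}$$

Gronwall's inequality applied to (2) gives $A_i\le1/(L_1L_2)$. In particular, if $L_1L_2$ has an atom at $\underline v$, the multipliers are finite and the second equality in (11) also holds at $b=\underline v$.

**Step 2. Sufficiency.** Fix a threshold system and a worst case. Raise the prices in the worst case by $\varepsilon$. The result is obedient, and the multipliers are finite above $\underline v+\varepsilon$, so (9) applies. Using (11) and letting $\varepsilon\downarrow0$,

$$R\ge\mathbb E\big[\min_ic_i(v_i)\big]. \tag{12}$$

Now take an outcome that follows the system. It is obedient by Lemma 1. Since $Y_i\ge B$,

$$\mathbb E\int_{x\ge B}(x-Y_i)^+\lambda_i(dx)\le\mathbb E\int_B^{\bar b}(A_i-1)\,dx\le\int_{\underline v}^{\bar b}A_iH\,dx\le\bar b.$$

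So (9) applies again. By Lemma 1 and (11), it reads $\mathbb E[B]=\mathbb E[c_\ell(v_\ell)]$. If the loser always has the weakly lower score, the outcome is therefore a worst case, and (12) holds with equality.

It remains to show that every worst case has this property and follows the same system. If $R=\underline v$, then $\bar b=\underline v$ and the scores are constant. Assume from now on that $R>\underline v$.

**Step 3. Limiting multipliers.** Let $M=\bar v+1$. Outcomes with $B\le M$ form a compact convex set. For finite, absolutely continuous measures on $[0,M]$, expression (9) is continuous and affine both in the outcome and in $\lambda$ (with the total variation norm). Its supremum over $\lambda$ is $\mathbb E[B]$ if the outcome is obedient and $+\infty$ otherwise.

By the minimax theorem (Sion, 1958), such a separately continuous and affine function permits exchanging a minimum over a compact convex set with a supremum over a convex set. Minimizing state by state,

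$$R=\sup_\lambda D(\lambda),\qquad D(\lambda)=\mathbb E\Big[\min_{i,\ b\in[0,M]}K_i(v_i,b)\Big].$$

Choose $\lambda^k$ with $D(\lambda^k)\to R$. For any worst case, (9) gives

$$\sum_i\int(x-\bar b)^+d\lambda_i^k+\mathbb E\Big[K^k_\ell(v_\ell,B)-\min_{i,b}K_i^k(v_i,b)\Big]=R-D(\lambda^k)\to0. \tag{13}$$

Both terms on the left are nonnegative.

Fix one worst case and $a\in(\underline v,\bar b)$, and move all prices above $a$ to $M$. The new outcome has slack $H(a)(b-a)^+$ for $b<M$. Hence

$$D(\lambda^k)\le M-H(a)\sum_i\int(x-a)^+d\lambda_i^k.$$

The measures $\lambda_i^k$ are thus uniformly bounded on each compact subset of $(\underline v,M]$. Pass to a subsequence along which they converge vaguely there to limits $\lambda_i$. Call $b\in(\underline v,M)$ *regular* if it is an atom of neither limit. At regular prices, $K_i^k\to K_i$.

**Step 4. Identifying the limit.** Take any worst case, and let $w$ be its system. By (13), $\lambda$ has no mass above $\bar b$. The price has no atoms above $\underline v$, so it is almost surely regular there. Fatou's lemma and (13) give, almost surely on $\{B>\underline v\}$,

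$$K_\ell(v_\ell,B)\le K_i(v_i,b')\qquad\text{for both }i\text{ and all regular }b'. \tag{14}$$

By (8), each bidder loses with positive density on $(\underline v,\bar b)$. So almost every $b$ in this interval minimizes $K_i(w_i(b),\cdot)$ over regular prices. For two such prices $b<b'$, (10) yields

$$\int_b^{b'}(w_i(b)-x)\,d\lambda_i\ \le\ \int_b^{b'}\big(1+\lambda_j((x,\infty))\big)\,dx\ \le\ \int_b^{b'}(w_i(b')-x)\,d\lambda_i.$$

The first inequality holds for every regular $b'>b$. For $y\in(\underline v,\bar b]$, letting $b\uparrow y$ and $b'\downarrow y$ in it gives $(w_i(y)-y)\lambda_i(\{y\})\le0$. So $\lambda_i$ has no atoms. Summing both inequalities over ever finer partitions then gives

$$(w_i(x)-x)\,d\lambda_i=\big(1+\lambda_j((x,\infty))\big)\,dx\qquad\text{on }(\underline v,\bar b]. \tag{15}$$

Thus $\lambda_1,\lambda_2$ are the multipliers of $w$.

By (11) and (14), $c_\ell(v_\ell)\le c_W(v_W)$ on $\{B>\underline v\}$. If $\{B=\underline v\}$ has positive probability, then $v_\ell=\underline v$ there, and $c_i(\underline v)=K_i(\underline v,\underline v)$ does not depend on $i$. Scores are nondecreasing, so the same ordering holds.

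Finally, the same $\lambda$ serves every worst case. It determines $\bar b$ as the top of its support, and it determines $w_1,w_2$ through (15) and left-continuity. ∎

### A.2 The Sealed-Bid Auction

**Proof of Theorem 2.** Proposition 1 gives $R^S\ge R$. In Steps 1–4, assume that neither value has an atom at $\underline v$. By Lemma 1, every worst case then has $H(\underline v)=0$. Write $\succeq$ for first-order stochastic dominance.

**Step 1. Giving winners high values.** Take a worst case. Keep $(v_j,W,B)$ and redraw $v_i$ as follows. Let $Z=B$ if $W=j$, and $Z=\infty$ if $W=i$. Let $U$ be the rank of $Z$ in its conditional distribution given $v_j$, with atoms split by an independent uniform variable. Then $U$ is uniform and independent of $v_j$. Set $v_i=F_i^{-1}(U)$.

Because values are independent, the prior is unchanged. So are revenue and $S_j$. Given $v_j$, the event $\{W=j,B\le b\}$ now carries the lowest values of $v_i$, so $S_i$ does not fall. The new outcome is therefore a worst case.

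Conditional on $v_j$, $B$ and $W=i$, the rank $U$ is uniform on $[\mathbb P(W=j\mid v_j),1]$. So the distribution $\Gamma_i(\cdot\mid b)$ of $v_i$ given $W=i$ and $B=b$ is a mixture of upper tails of $F_i$.

Repeat the operation for $j$, which leaves the distribution of $(v_i,W,B)$ unchanged. For both bidders and almost every $b$, we now have

$$\Gamma_i(\cdot\mid b)\ \succeq\ F_i\ \succeq\ \operatorname{Law}(v_i\mid W=j). \tag{16}$$

The second relation follows from the first, since $F_i$ is the average of the winning and losing distributions.

**Step 2. The information structure.** Let $s_1,s_2$ be independent and uniform on $[0,1]$. Bidder $i$ observes $s_i$ and bids $b_i=L_i^{-1}(s_i)$. Ties have probability zero, since $L_1(\underline v)L_2(\underline v)=0$. When $b_i>b_j$, set

$$v_j=w_j(b_i),\qquad v_i=\Gamma_i^{-1}\!\left(\frac{s_j}{L_j(b_i)}\ \Big|\ b_i\right).$$

By (4), the winner and the price have the same distribution as in the worst case. Given that $i$ wins at $b$, the ratio $s_j/L_j(b)$ is uniform. So the values also have the right conditional distribution. In particular, $v\sim F$ and revenue is $R$.

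**Step 3. Each win is worth its marginal cost.** By (4), $\operatorname{Law}(B\mid W=j)$ has a nondecreasing density with respect to $L_j$. Therefore

$$\operatorname{Law}(B\mid W=j)\succeq L_j\succeq\operatorname{Law}(b_j\mid b_j<b).$$

Apply the nondecreasing function $w_i$, and recall that $v_i=w_i(B)$ when $W=j$. With (16), this gives

$$\Gamma_i(\cdot\mid b)\succeq\operatorname{Law}\big(w_i(b_j)\mid b_j<b\big).$$

Given that $i$ wins at $b$, both $v_i$ and $w_i(b_j)$ are nondecreasing functions of the same uniform variable $s_j/L_j(b)$. Hence $v_i\ge w_i(b_j)$ almost surely on $\{b_i>b_j\}$.

**Step 4. Equilibrium.** Since $d(yL_j)=w_i\,dL_j$ and $w_i(\underline v)=\underline v$, we have $yL_j(y)=\mathbb E[w_i(b_j);b_j\le y]$. So a bid $y\in(\underline v,\bar b]$ gives bidder $i$ the payoff

$$\mathbb E\big[(v_i-w_i(b_j))\mathbf 1\{b_j\le y\}\ \big|\ s_i\big].$$

The difference $v_i-w_i(b_j)$ is nonnegative when $b_j<b_i$ and zero when $b_j>b_i$. No such $y$ therefore improves on $b_i$. Bids above $\bar b$ are worse than $\bar b$. Bids at or below $\underline v$ collect at most the nonnegative part of this expectation that comes from $\{b_j=\underline v\}$. The strategies form an equilibrium.

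**Step 5. Atoms at $\underline v$.** Suppose first that neither value is identically $\underline v$. If $v_i$ has an atom at $\underline v$, let $\mu=\mathbb E[v_i\mid v_i>\underline v]$. For small $\varepsilon$, define $\tilde v_i$ as follows:

- Spread the atom over $z\in(\underline v,\underline v+\varepsilon)$ with mass density $\kappa(\mu-z)$, where $\kappa$ matches the size of the atom.
- Send a representative sample of $\{v_i>\underline v\}$ to the same interval, with mass density $\kappa(z-\underline v)$. Its total mass is $O(\varepsilon)$.
- Otherwise set $\tilde v_i=v_i$.

Then $\mathbb E[v_i\mid\tilde v_i]=\tilde v_i\le v_i+\varepsilon$. Do this independently for each bidder with such an atom, and set $\tilde v_i=v_i$ for any other bidder. Steps 1–4 apply to $\tilde v$. By the shift property, they yield an equilibrium with revenue at most $R+\varepsilon$. If signals are drawn independently of $v$ given $\tilde v$, risk neutrality makes it an equilibrium for $v$ as well.

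Finally, suppose $v_i\equiv\underline v$, and give no information. If $\mathbb E[v_j]=\underline v$, both bidders bid $\underline v$. Otherwise take $0<2\varepsilon\le\mathbb E[v_j]-\underline v$. Let $j$ bid $\underline v+\varepsilon$, and let $i$ mix uniformly on $(\underline v,\underline v+\varepsilon)$. Bidder $j$'s payoff increases over this interval, and $i$ cannot win profitably. In both cases we have an equilibrium with revenue at most $\underline v+\varepsilon\le R+\varepsilon$. ∎

**Proof of Corollary 1.** The outcome is a worst case, so it follows $w$. Fix $x\in(\underline v,\bar b)$ and $b\in[x,\bar b]$. Bidder $i$ can raise his bid to $b$ only when $b_i\le x$, or only when $b_i>x$. As in Proposition 1, this splits $S_i(b)=0$ into two nonnegative parts. Hence

$$\mathbb E[b-Y_i;\ b_i\le x,\ B\le b]=0.$$

Let $T(b)=\mathbb P(b_i\le x,b_j\le b)$, which is continuous on $[x,\bar b]$. When $b_i\le x<B$, we have $Y_i=w_i(B)$. The display therefore gives $(w_i-b)\,dT=T\,db$. With $T(x)=H(x)$, the solution is $T(b)=L_i(x)L_j(b)$. Exchanging $i$ and $j$ completes the proof. ∎

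**Proof of Corollary 2.** Let $\beta$ be the quantile function of the worst-case price. Put $I(q)=\int_0^q\beta$ and $J(q)=\int_0^qQ$.

For the lower bound we follow BBM and add the two constraints. This gives $2qb\ge I(q)+J(q)$ at $q=H(b-)$ and $q=H(b)$, and by convexity at all $q$ in between. Thus $2qI'\ge I+J$ almost everywhere, or $(q^{-1/2}I)'\ge\frac12q^{-3/2}J$. Integrating over $(0,1)$ gives the bound.

For the upper bound, let $U$ be a uniform variable with $\min\{v_1,v_2\}=Q(U)$. Sell to a bidder with the higher value at price $J(U)/U$. Then $Y_i\le Q(U)$, so (1) holds. Revenue is $\int_0^1Q(s)\ln(1/s)\,ds$.

Now add $k\ge\bar v$ to $v_1$, so that $Q=F_2^{-1}$. By Lemma 1, $B\le v_2\le\bar v$. The constraint $S_1(\bar v)\ge0$ gives $\mathbb P(W=2)\le\bar v/k$. The constraint $S_2(b)\ge0$ then gives $bH(b)\ge J(H(b))-\bar v^2/k$. Since $J(q)/q$ is nondecreasing and $H(\beta(q))\ge q$,

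$$\beta(q)\ge\frac{J(q)}q-\frac{\bar v^2}{kq}.$$

Fatou's lemma gives the limit. ∎

### A.3 Correlated Values

**Proof of Proposition 2.** Let $a_1=3$ and $a_2=2$. In the system of Theorem 1, $w_i$ equals $1$ on $(0,t_i]$ and $a_i$ on $(t_i,\bar b]$, for some $t_i\in[0,\bar b]$ with $t_i<1$.

**Step 1. The switching prices differ.** Suppose $t_1=t_2=t$. Both nonzero states have positive probability, so $0<t<\bar b$. By (8), each bidder sometimes wins in state $(1,1)$. Theorem 1 then requires $c_1(1)=c_2(1)$.

Let $\alpha_i=\lambda_i((t,\bar b])>0$. By (3), $c_i(1)=\bar b-(a_i-1)\alpha_i$, so $2\alpha_1=\alpha_2$. By (11),

$$c_1(1)-c_2(1)=K_1(1,t)-K_2(1,t)=(1-t)(\alpha_1-\alpha_2),$$

so $\alpha_1=\alpha_2$. This is a contradiction.

Label the bidders so that $t_i<t_j$. At prices in $(t_i,t_j)$, bidder $i$ wins only in state $(1,1)$. By (8), the winning densities there are continuous and satisfy

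$$G_i'(b)=\frac{H(b)}{1-b}>\frac{H(b)}{a_i-b}=G_j'(b). \tag{17}$$

**Step 2. Sealed bids cannot approach this outcome.** Suppose a sequence of sealed-bid equilibria has revenues converging to $R$. Their outcomes are tight, and a subsequence converges weakly to a worst case.

Choose $t_i<x<y<t_j$ such that neither $x$ nor $y$ is an atom of any bid in the sequence. In each equilibrium, let $N=\{W=i,\ x<b_j\le b_i\le y\}$. Bidder $i$ does not gain by lowering his bids in $(x,y]$ to $x$. Bidder $j$ does not gain by raising his bids in $(x,y]$ to $y$. These conditions read

$$\mathbb E[B-x;\ W=i,\ x<B\le y]\le\mathbb E[v_i-x;\ N],$$

$$\mathbb E[v_j-y;\ N]\le\mathbb E[y-B;\ W=j,\ x<B\le y].$$

Along the subsequence, the probability of $N\cap\{v\ne(1,1)\}$ tends to zero. Eliminating $\mathbb P(N)$ and passing to the limit gives

$$\frac1{1-x}\int_x^y(b-x)\,dG_i(b)\le\frac1{1-y}\int_x^y(y-b)\,dG_j(b).$$

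Divide by $(y-x)^2/2$ and let $y\downarrow x$. We obtain $G_i'(x)\le G_j'(x)$, contradicting (17). Hence $R^S>R=R^D$. ∎
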